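\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OR}{\overline{\R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A short proof of the existence of a tame Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi found a Cantor set $K\subseteq\R$ such that $(\Cal R,K)$ defines only Borel sets whenever $\Cal R$ is an exponentially bounded o-minimal expansion of the real field. We give a short proof of this theorem that takes place entirely over the real numbers. Its main step is that, near a point of $K^n$, membership in a set definable in $\Cal R$ depends only on a pattern that a finite automaton can read from the digits. The method also shows that every set definable in $(\Cal R,K)$ is a boolean combination of $F_\sigma$ sets, which confirms a suggestion of Friedman, Kurdyka, Miller and Speissegger.
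\end{abstract}

\maketitle

\section{Introduction}

Write $\OR$ for the ordered field $(\R,<,+,\cdot)$, and call the boolean combinations of open subsets of $\R^n$ \textbf{constructible}. An o-minimal expansion of $\OR$ defines nothing but constructible sets, whereas $(\OR,\N)$ defines all projective sets \cite[37.6]{Kechris}. Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} exhibited a third behavior: an expansion by a closed set that reaches every projective level without defining $\N$. Their work left the following problem.
\begin{center}
\emph{Can an expansion of $\OR$ by a constructible set define non-constructible sets while its definable sets stay within a fixed projective level?}
\end{center}
\noindent Hieronymi \cite{H} showed that it can.

\begin{thmA}[Hieronymi]
For some constructible $K\subseteq\R$, all sets definable in $(\OR,K)$ are Borel, but not all of them are constructible.
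\end{thmA}

\noindent His example is a \textbf{Cantor set}, that is, a compact, non-empty, nowhere dense subset of $\R$ without isolated points. It works over many structures at once. Recall that an expansion of $\OR$ is \textbf{exponentially bounded} if each of its definable functions $\R\to\R$ is eventually dominated by some iterate $\exp_m$ of the exponential function.

\begin{thmB}[Hieronymi]
There is a single Cantor set $K\subseteq\R$ with the following property: if $\Cal R$ is any exponentially bounded o-minimal expansion of $\OR$, then $(\Cal R,K)$ defines only Borel sets.
\end{thmB}

\noindent The proof in \cite{H} axiomatizes the theory of $(\Cal R,K)$ and studies its nonstandard models by means of $T$-levels and $T$-convex valuations. A series of embedding lemmas then gives quantifier elimination in an enlarged language, and finally the new symbols are shown to have Borel interpretations. The purpose of this paper is to prove Theorems A and B without any of these steps. With two further short arguments we obtain a sharper bound, which was suggested in \cite{FKMS} and left open in \cite[Introduction, Remark 2]{H}.

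\begin{thmC}
The set $K$ in Theorem B can be chosen so that, for all $\Cal R$ as in that theorem, each set definable in $(\Cal R,K)$ is a boolean combination of $F_\sigma$ sets. The Cantor set of \cite{H} is such a choice.
\end{thmC}

\noindent The argument runs as follows. The points of $K$ are the subsums of a rapidly converging series $\sum\eps_k$. As in \cite{H}, this identifies $K$ with the power set of $\N$, and so equips it with B\"uchi's structure $\Cal B$. Given $a,c\in K^n$, read the digit vectors of $c-a$ in order and keep those that are linearly independent of their predecessors. We call the resulting list the pattern of $(a,c)$. There are finitely many patterns, and for $c$ close to $a$ the pattern decides whether $c$ lies in a given set definable in $\Cal R$. Compactness of $K^n$ now has two consequences: the traces on $K^n$ of sets definable in $\Cal R$ are definable in $\Cal B$, and the closure of a definable image of $K^n$ is covered by finitely many definable images of $K^n$. From these we deduce, by induction on the dimension, that the class of sets
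\[
\bigcup_{c\in P}S_c\qquad(S\text{ definable in }\Cal R,\quad P\subseteq K^n\text{ definable in }\Cal B)
\]
is closed under complements. Every set definable in $(\Cal R,K)$ therefore has this form. It is thus analytic and coanalytic, hence Borel.\newline

\noindent Several ingredients have their origin elsewhere. The construction of $K$ is from \cite{FKMS}. So are Lemma \ref{lem:wedge}, up to its formulation, and the idea of placing small differences of points of $K^n$ in linear images of thin wedges. The idea of controlling $(\Cal R,K)$ through $\Cal B$ is Hieronymi's, and a version of Corollary \ref{cor:closure} is derived from \cite{FKMS} in \cite[Section 3]{H}. Treating a real variable through the complementary intervals of the closure of a definable image goes back to Friedman and Miller \cite{FM-sparse}. Proposition \ref{prop:decomp} is an analogue, with $K$ in place of a finite parameter set, of the strong honest definitions of Chernikov and Simon \cite{CS} and the distal cell decompositions of Chernikov, Galvin and Starchenko \cite{CGS}. Its induction follows the scheme known from \cite{CEGS} and \cite[Theorem 3.1]{Anderson}. What we add is the description of traces by patterns, and the observation that it combines with such a decomposition to give closure under complements. All of these steps are proved below. We quote only the monotonicity and cell decomposition theorems \cite[Chapter 3]{tametop}, Suslin's theorem, and the classical Fact \ref{fact:buchi} about $\Cal B$, on which \cite{H} also relies.

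\subsection*{Remarks} Three comments clarify the scope of the results.\newline

\noindent\textbf{1.} We do not recover the explicit axiomatization in \cite{H}, nor quantifier elimination in the particular language used there. Their role is taken by Theorem \ref{thm:normal}, a model completeness theorem relative to $\Cal R$ and $\Cal B$.\newline

\noindent\textbf{2.} Exponential boundedness serves only to produce a fast sequence in the sense of Definition \ref{def:fast}. By Friedman and Miller \cite{FM-fast}, such sequences also exist whenever the language of $\Cal R$ is countable. Hence every o-minimal expansion $\Cal R$ of $\OR$ in a countable language has a Cantor set $K$ such that $(\Cal R,K)$ defines only boolean combinations of $F_\sigma$ sets. This covers the expansions of $\OR$ by the transexponential functions in the recent preprint of Chernikov, Kaplan and Padgett \cite{CKP}.\newline

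\noindent\textbf{3.} Hieronymi and Walsberg \cite{HW} have recently obtained a cylindrical decomposition theorem for all expansions of $\OR$ by constructible sets that do not define $\N$. It applies to the example of \cite{FKMS} as well, so it cannot by itself bound the projective complexity of definable sets. We do not use it.

\subsection*{Notations} Parameters are always allowed in definitions, and boolean combinations are finite. We have $0\in\N$, and $\R^0$ is a single point. The fiber of $S\subseteq X\times Y$ over $x\in X$ is $S_x:=\{y:(x,y)\in S\}$, and $\cl$ stands for topological closure. A set $A$ \textbf{crosses} a set $D$ if both $D\cap A$ and $D\setminus A$ are non-empty.

\section{Construction of $K$}

Let $\Cal R$ be an o-minimal expansion of $\OR$. When no structure is mentioned, \textbf{definable} refers to $\Cal R$.

\begin{defn}\label{def:fast}
A sequence $(\eps_k)_{k\in\N}$ of positive real numbers is \textbf{fast} for $\Cal R$ if
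\begin{itemize}
\item[(F1)] $2\sum_{j>k}\eps_j<\eps_k$ for all $k$, and
\item[(F2)] for each definable $\psi:(0,\infty)\to(0,\infty)$ we have $\eps_{k+1}\leq\psi(\eps_k)$ for all sufficiently large $k$.
\end{itemize}
\end{defn}

\noindent Up to taking reciprocals and discarding finitely many terms, this is the notion studied in \cite{FM-fast}.

\begin{lem}\label{lem:fast}
There is a sequence that is fast for every exponentially bounded o-minimal expansion of $\OR$.
\end{lem}
\begin{proof}
Take $(q_k)$ with $q_0=1$ and $q_{k+1}>3q_k$ such that, for each $m$, eventually $q_{k+1}\geq\exp_m(q_k)$. For instance, let $q_{k+1}=4\exp_k(q_k)$. Put $\eps_k:=q_k^{-1}-q_{k+1}^{-1}$. Then $\sum_{j>k}\eps_j=q_{k+1}^{-1}$, which gives (F1). Moreover $q_k\leq 1/\eps_k\leq\frac32q_k\leq\exp(q_k)$. Given $\psi$ as in (F2), choose $m$ with $1/\psi(1/s)\leq\exp_m(s)$ for large $s$. For large $k$ we get
\[
1/\psi(\eps_k)\leq\exp_m(1/\eps_k)\leq\exp_{m+1}(q_k)\leq q_{k+1}\leq 1/\eps_{k+1}.\qedhere
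\]
\end{proof}

\noindent From now on $(\eps_k)$ is any sequence that is fast for $\Cal R$, and
\[
K:=\Big\{\sum_{k\in X}\eps_k \ : \ X\subseteq\N\Big\}.
\]
By (F1), the map $X\mapsto\sum_{k\in X}\eps_k$ is a continuous injection on $\Cal P(\N)=\{0,1\}^{\N}$. It is thus a homeomorphism onto $K$, and $K$ is a Cantor set. The set of \cite{H} arises from a particular choice of $(q_k)$ in the proof above. Each $c\in K^n$ has a unique expansion $c=\sum_k\eps_k\,c[k]$ with \textbf{digits} $c[k]\in\{0,1\}^n$. The sets
\[
U(a,\ell):=\{c\in K^n \ : \ c[k]=a[k]\text{ for all }k<\ell\}\qquad(\ell\in\N)
\]
form a basis of open neighborhoods of $a$ in $K^n$.

\subsection*{B\"uchi's structure} Let $\Cal B$ have the two sorts $\N$ and $\Cal P(\N)$, together with the successor function and the membership relation. It defines the order of $\N$. We call $P\subseteq K^n$ \textbf{$\Cal B$-definable} if the corresponding subset of $\Cal P(\N)^n$ is definable in $\Cal B$. These sets are closed under boolean operations, cartesian products and coordinate projections. The theorems of B\"uchi \cite{Buchi} and McNaughton \cite{McNaughton} have the following well-known consequence.

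\begin{fact}[{\cite[Corollary 1]{Landweber}}]\label{fact:buchi}
Each $\Cal B$-definable subset of $K^n$ is a boolean combination of $F_\sigma$ sets. In particular, it is Borel.
\end{fact}

\noindent Parameters make no difference here, since the conclusion passes to fibers.

\section{Preliminaries from o-minimality}

A \textbf{gauge} is a continuous definable function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(s)\leq s$ for all $s$. With the convention $t_0=1$, put
\[
W_r(\psi):=\{t\in\R^r \ : \ 0<t_i\leq\psi(t_{i-1})\text{ for }i=1,\dots,r\}.
\]
This set is non-empty. We call a subset of $\R^r$ \textbf{large} if it contains $W_r(\psi)$ for some gauge $\psi$. The minimum of two gauges is a gauge, so a finite intersection of large sets is large. The next lemma and its proof are adapted from \cite[1.3]{FKMS}.

\begin{lem}\label{lem:wedge}
If $A\subseteq\R^r$ is definable, then $A$ or its complement is large.
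\end{lem}
\begin{proof}
The case $r=0$ is trivial. Assume the lemma for $r$, and let $A\subseteq\R^r\times\R$ be definable. For $t\in\R^r$, let $f(t)$ be half the supremum of those $s\in(0,1]$ for which $A_t$ does not cross $(0,s)$. Such $s$ exist by o-minimality. Thus $f$ is definable and positive, and $A_t$ does not cross $(0,f(t)]$. Partition $\R^r$ into finitely many cells, on each of which $f$ is continuous and the truth value of ``$f(t)\in A_t$'' is constant. The complements of these cells cannot all be large. By induction, one of the cells therefore contains a set $W_r(\psi)$.

For small $s>0$, the set $\{t\in W_r(\psi):t_r\geq s\}$ is a non-empty closed subset of $[s,1]^r$. Let $\mu(s)>0$ be the minimum of $f$ on it. By the monotonicity theorem, $\mu$ is continuous on some interval $(0,\delta]$. Hence
\[
\chi(s):=\min\big\{\psi(s),\,\mu(\min\{s,\delta\})\big\}
\]
is a gauge. If $(t,u)\in W_{r+1}(\chi)$, then $t\in W_r(\psi)$ and $0<u\leq\mu(\min\{t_r,\delta\})\leq f(t)$. So $(t,u)\in A$ if and only if $f(t)\in A_t$, and the latter does not depend on $t\in W_r(\psi)$. Thus $A$ does not cross $W_{r+1}(\chi)$.
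\end{proof}

\begin{cor}\label{cor:large}
If $A\subseteq\R^m\times\R^r$ is definable, then so is $\{x\in\R^m:A_x\text{ is large}\}$.
\end{cor}
\begin{proof}
Let $\forall^+s$ abbreviate $\exists\delta>0\ \forall s\in(0,\delta)$. If $A_x$ is large, then
\[
\forall^+t_1\cdots\forall^+t_r\ \ (t\in A_x).
\]
Otherwise the same formula holds with $t\notin A_x$, by Lemma \ref{lem:wedge}. The two formulas exclude each other, because $\forall^+$ commutes with conjunction. So the displayed formula defines the set in question.
\end{proof}

\section{Patterns and their consequences}

A \textbf{pattern} in $\R^n$ is a linearly independent, possibly empty, tuple $w=(w_1,\dots,w_r)$ of vectors from $\{-1,0,1\}^n$. For each $n$ there are only finitely many. Given $t\in\R^r$, we write $t\cdot w:=\sum_it_iw_i$.

\begin{defn}
Let $a,c\in K^n$ and put $v_k:=c[k]-a[k]$. Let $k_1<\dots<k_r$ be the indices $k$ with $v_k\notin\spn\{v_j:j<k\}$. The \textbf{pattern of $(a,c)$} is $\pat(a,c):=(v_{k_1},\dots,v_{k_r})$.
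\end{defn}

\noindent Equivalently, a pattern $w$ equals $\pat(a,c)$ if and only if there are $k_1<\dots<k_r$ with
\begin{equation}\label{eq:pat}
\begin{aligned}
c[k_i]-a[k_i]&=w_i&&\text{for }i=1,\dots,r,\\
c[k]-a[k]&\in\spn\{w_i:k_i\leq k\}&&\text{for all }k\in\N.
\end{aligned}
\end{equation}
For fixed $w$, the condition $c[k]-a[k]\in\spn\{w_1,\dots,w_i\}$ is a boolean combination of statements about the $2n$ bits of $a$ and $c$ in position $k$, and so is the condition $c[k]-a[k]=w_i$. Therefore the relation $\pat(a,c)=w$ is $\Cal B$-definable.

\begin{prop}\label{prop:local}
Let $S\subseteq\R^n$ be definable and let $a\in K^n$. Then there is $\ell\in\N$ such that for all $c\in U(a,\ell)$, writing $\pat(a,c)=w=(w_1,\dots,w_r)$,
\[
c\in S\iff\{t\in\R^r \ : \ a+t\cdot w\in S\}\text{ is large}.
\]
\end{prop}
\begin{proof}
As there are finitely many patterns, it suffices to find $\ell$ for one fixed $w$. If $w$ is empty, then $c=a$ and the claim is trivial, so let $r\geq1$. By Lemma \ref{lem:wedge}, there is a gauge $\psi$ such that $\{t:a+t\cdot w\in S\}$ does not cross $W_r(\psi)$. It is enough to find $\ell$ such that every $c\in U(a,\ell)$ with $\pat(a,c)=w$ has the form $a+t\cdot w$ with $t\in W_r(\psi)$.

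Let $M\geq1$ bound the absolute values of the coordinates, in the basis $w$, of the finitely many vectors in $\{-1,0,1\}^n\cap\spn(w)$. Apply (F2) to $s\mapsto s/(4M)$ and to $s\mapsto\frac12\min\psi([s/2,2s])$. Since also $\eps_k\to0$, there is $\ell$ such that for all $k\geq\ell$
\begin{equation}\label{eq:ell}
4M\eps_{k+1}\leq\eps_k,\qquad 2\eps_k\leq\psi(1),\qquad 2\eps_{k+1}\leq\min\psi([\eps_k/2,2\eps_k]).
\end{equation}
Let $c\in U(a,\ell)$ satisfy \eqref{eq:pat}. Then $k_1\geq\ell$. Write $c[k]-a[k]=\sum_i\lambda_{i,k}w_i$. We have $\lambda_{i,k}=0$ for $k<k_i$, $\lambda_{i,k_i}=1$, and $|\lambda_{i,k}|\leq M$ for all $k$. Hence $c=a+t\cdot w$ with $t_i:=\sum_k\lambda_{i,k}\eps_k$, and by (F1) and \eqref{eq:ell}
\[
|t_i-\eps_{k_i}|\leq M\sum_{k>k_i}\eps_k\leq2M\eps_{k_i+1}\leq\eps_{k_i}/2.
\]
So $t_i\in[\eps_{k_i}/2,2\eps_{k_i}]$. The other two inequalities in \eqref{eq:ell} now give $t_1\leq\psi(1)$ and $t_{i+1}\leq2\eps_{k_{i+1}}\leq2\eps_{k_i+1}\leq\psi(t_i)$ for $1\leq i<r$. Thus $t\in W_r(\psi)$.
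\end{proof}

\noindent Only the following two corollaries are needed later.

\begin{cor}\label{cor:trace}
If $S\subseteq\R^n$ is definable, then $S\cap K^n$ is a finite union of sets
\[
Z(a,\ell,w):=\{c\in U(a,\ell) \ : \ \pat(a,c)=w\}.
\]
In particular, $S\cap K^n$ is $\Cal B$-definable.
\end{cor}
\begin{proof}
By Proposition \ref{prop:local}, each $a\in K^n$ has a neighborhood $U(a,\ell)$ whose intersection with $S$ is the union of some of the finitely many sets $Z(a,\ell,w)$. Finitely many of these neighborhoods cover $K^n$. Each $Z(a,\ell,w)$ is $\Cal B$-definable with parameter $a$.
\end{proof}

\begin{cor}\label{cor:closure}
For every definable $f:\R^n\times\R^m\to\R$ there is a finite set $G$ of definable functions $\R^n\times\R^m\to\R$ such that
\[
\cl\big(f(K^n,x)\big)\subseteq\bigcup_{g\in G}g(K^n,x)\qquad\text{for all }x\in\R^m.
\]
\end{cor}
\begin{proof}
Let $w=(w_1,\dots,w_r)$ be a pattern and $(a,x)\in\R^n\times\R^m$. Since any two large sets meet, there is at most one $y\in\R$ such that
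\begin{equation}\label{eq:limit}
\{t\in\R^r \ : \ |f(a+t\cdot w,x)-y|<\eta\}\text{ is large for every }\eta>0.
\end{equation}
Let $g_w(a,x)$ be this $y$ if it exists, and $0$ otherwise. By Corollary \ref{cor:large}, $g_w$ is definable. Let $G$ consist of the functions $g_w$.

Suppose $y=\lim_jf(c_j,x)$ with $c_j\in K^n$. After passing to a subsequence, the $c_j$ converge to some $a\in K^n$, and $\pat(a,c_j)$ is a fixed pattern $w$. For each $\eta>0$, the definable set $\{c\in\R^n:|f(c,x)-y|<\eta\}$ contains all but finitely many $c_j$. Applying Proposition \ref{prop:local} to these sets yields \eqref{eq:limit}. So $y=g_w(a,x)$.
\end{proof}

\section{A normal form for definable sets}

A \textbf{$K$-family} in $\R^m$ is a collection of the form $\{S_c:c\in K^n\}$, where $n\in\N$ and $S\subseteq\R^n\times\R^m$ is definable. The union of two $K$-families in $\R^m$ is again one: add dummy indices to make $n$ the same, and then choose between the two families according to whether one further index is $0$.

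\begin{prop}\label{prop:decomp}
For every $K$-family $\Cal S$ in $\R^m$ there is a $K$-family $\Cal D$ in $\R^m$ such that each point of $\R^m$ lies in a member of $\Cal D$ that no member of $\Cal S$ crosses.
\end{prop}
\begin{proof}
We use induction on $m$. For $m=0$ take $\Cal D=\{\R^0\}$. Now let $\Cal S=\{S_c:c\in K^n\}$ be a $K$-family in $\R^m\times\R$. By cell decomposition, there are definable $f_1,\dots,f_q:\R^n\times\R^m\to\R$ such that every boundary point of $(S_c)_x\subseteq\R$ is one of the numbers $f_i(c,x)$. Put
\[
F_x:=\bigcup_{i=1}^q\cl\big(f_i(K^n,x)\big).
\]
Corollary \ref{cor:closure} gives a finite set $G$ of definable functions with $F_x\subseteq\bigcup_{g\in G}g(K^n,x)$ for all $x$. Let $\Cal C$ be the $K$-family consisting of the sets
\begin{align*}
&\{(x,y):y=g(a,x)\}&&(g\in G,\ a\in K^n),\\
&\{(x,y):g(a,x)<y<h(b,x)\}&&(g,h\in G\cup\{\pm\infty\},\ a,b\in K^n).
\end{align*}
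The sets
\begin{equation}\label{eq:base}
\{x\in\R^m:C_x\subseteq Y_x\},\quad\{x\in\R^m:C_x\cap Y_x=\emptyset\}\qquad(C\in\Cal C,\ Y\in\Cal S)
\end{equation}
form a $K$-family $\Cal S'$ in $\R^m$. Let $\Cal D'$ be obtained from $\Cal S'$ by induction. We show that the $K$-family $\Cal D:=\{C\cap(D\times\R):C\in\Cal C,\ D\in\Cal D'\}$ is as required.

Let $(x,y)\in\R^m\times\R$. If $y\in F_x$, put $I:=\{y\}$. Otherwise let $I$ be the connected component of $y$ in $\R\setminus F_x$. This is an open interval with endpoints in $F_x\cup\{\pm\infty\}$, and it contains no boundary point of any $Y_x$ with $Y\in\Cal S$. In both cases $I=C_x$ for some $C\in\Cal C$, and no such $Y_x$ crosses $I$. Choose $D\in\Cal D'$ that contains $x$ and is crossed by no member of $\Cal S'$. For each $Y\in\Cal S$, one of the two sets in \eqref{eq:base} contains $x$, and hence contains $D$. So the set $C\cap(D\times\R)$, which contains $(x,y)$, is contained in $Y$ or disjoint from $Y$.
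\end{proof}

\begin{thm}\label{thm:normal}
Every $X\subseteq\R^m$ definable in $(\Cal R,K)$ can be written as
\[
X=\bigcup_{c\in P}S_c,
\]
where $S\subseteq\R^n\times\R^m$ is definable in $\Cal R$ and $P\subseteq K^n$ is $\Cal B$-definable.
\end{thm}
\begin{proof}
Call sets of this form basic. All sets definable in $\Cal R$ are basic, and so is $K=\bigcup_{c\in K}\{c\}$. Images and preimages of basic sets under definable maps are basic, as these operations commute with unions. The intersection of two basic sets is basic, with the product of the two index sets as its index set. By induction on formulas, it remains to treat complements.

Let $X=\bigcup_{c\in P}S_c$ be basic. Apply Proposition \ref{prop:decomp} to $\{S_c:c\in K^n\}$ to get a $K$-family $\{D_d:d\in K^N\}$, and put
\[
P':=\{d\in K^N \ : \ D_d\cap S_c=\emptyset\text{ for all }c\in P\}.
\]
The condition $D_d\cap S_c=\emptyset$ on $(d,c)\in\R^{N+n}$ is definable in $\Cal R$. By Corollary \ref{cor:trace}, its restriction to $K^{N+n}$ is $\Cal B$-definable. Hence $P'$ is $\Cal B$-definable. If $d\in P'$, then $D_d$ is disjoint from $X$. Conversely, let $x\notin X$, and choose $d\in K^N$ such that $x\in D_d$ and no $S_c$ with $c\in K^n$ crosses $D_d$. For $c\in P$ we have $x\notin S_c$, so $D_d\cap S_c=\emptyset$. Thus $d\in P'$. This proves $\R^m\setminus X=\bigcup_{d\in P'}D_d$.
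\end{proof}

\begin{rem}
The converse of Theorem \ref{thm:normal} also holds, although we will not need it. By (F1), an equation $a+b=c$ in $K$ forces $a[k]+b[k]=c[k]$ for all $k$. So for $a,b\in K$, the formula $a+b\in K$ says that the corresponding subsets of $\N$ are disjoint. From disjointness one defines inclusion, and hence the set $\{\eps_k:k\in\N\}$ of singletons and the membership relation. The order of $\R$ then gives the successor function. Thus $(\OR,K)$ defines every $\Cal B$-definable subset of $K^n$, as was shown by a different argument in \cite[Section 2]{H}.
\end{rem}

\section{Definable sets are Borel}

Cells are locally closed, so every set definable in $\Cal R$ is $\sigma$-compact. Recall that projections of Borel sets are analytic, and that by Suslin's theorem \cite[14.11]{Kechris} an analytic subset of $\R^m$ with analytic complement is Borel.

\begin{proof}[Proof of Theorem B]
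Construct $K$ from the sequence in Lemma \ref{lem:fast}. Let $\Cal R$ be an exponentially bounded o-minimal expansion of $\OR$, and let $X\subseteq\R^m$ be definable in $(\Cal R,K)$. With $S$ and $P$ as in Theorem \ref{thm:normal}, the set $X$ is the projection of $S\cap(P\times\R^m)$, which is Borel by Fact \ref{fact:buchi}. So $X$ is analytic. The same applies to $\R^m\setminus X$. Hence $X$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem A]
The set $K$ is closed, and Theorem B applies to $\Cal R=\OR$. The set $E$ of endpoints of the bounded complementary intervals of $K$ is definable in $(\OR,K)$, countable, and dense in $K$. As $K$ has no isolated points, the Baire category theorem shows that $E$ is not $G_\delta$. In particular, $E$ is not constructible.
\end{proof}

\subsection*{Boolean combinations of $F_\sigma$ sets} Theorems A and B are now proved. For Theorem C we use the explicit description of traces in Corollary \ref{cor:trace}.

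\begin{lem}\label{lem:proj}
Let $T\subseteq\R^N\times\R^n$ be definable, and let $\pi$ be the projection onto $\R^N$. Then $\pi(T\cap K^{N+n})$ is constructible.
\end{lem}
\begin{proof}
By Corollary \ref{cor:trace}, it suffices to show that $\pi(Z)$ is locally closed for $Z=Z(a,\ell,w)\subseteq K^{N+n}$. Let $\kappa$ range over the tuples $(k_1,\dots,k_r)$ with $\ell\leq k_1<\dots<k_r$, where $r$ is the length of $w$. Then $Z=\bigcup_\kappa Z_\kappa$, where $Z_\kappa$ is the compact set of all $c\in K^{N+n}$ satisfying \eqref{eq:pat}. Say that $\kappa$ fits $d\in K^N$ if
\[
a[k_i]+w_i\in\{d[k_i]\}\times\{0,1\}^n\qquad\text{for }i=1,\dots,r.
\]
The set $O$ of those $d$ that some $\kappa$ fits is open in $K^N$. For $d\in O$, choose $k_1,\dots,k_r$ successively as small as possible subject to these conditions. This gives a tuple $\kappa(d)$ that fits $d$ and is coordinatewise at most every tuple that fits $d$. It is determined by the digits of $d$ up to its last entry, so $d\mapsto\kappa(d)$ is locally constant on $O$.

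Suppose $c\in Z_\kappa$ and $d=\pi(c)$. Then $\kappa$ fits $d$. Write $\kappa(d)=(k'_1,\dots,k'_r)$, and replace each digit $c[k'_i]$ by $a[k'_i]+w_i$. The resulting point of $K^{N+n}$ still projects to $d$. It lies in $Z_{\kappa(d)}$, because lowering $k_i$ to $k'_i$ can only enlarge the spans in \eqref{eq:pat}. Therefore
\[
\pi(Z)=\{d\in O \ : \ d\in\pi(Z_{\kappa(d)})\}.
\]
Since $\kappa(d)$ is locally constant and each $\pi(Z_\kappa)$ is compact, this set is closed in $O$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We prove the conclusion for every $K$ constructed from a sequence that is fast for $\Cal R$. Let $X\subseteq\R^m$ be definable in $(\Cal R,K)$. Write $X=\bigcup_{c\in P}S_c$, and take $\{D_d:d\in K^N\}$ and $P'$ as in the proof of Theorem \ref{thm:normal}. Let $V$ be the set of $d\in K^N$ such that no $S_c$ with $c\in K^n$ crosses $D_d$. By Lemma \ref{lem:proj}, $K^N\setminus V$ is constructible, so $V$ is $\sigma$-compact. The sets $D_d$ with $d\in V$ cover $\R^m$, and
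\begin{equation}\label{eq:transfer}
x\notin X\iff d\in P'\qquad\text{whenever }d\in V\text{ and }x\in D_d.
\end{equation}
By Fact \ref{fact:buchi}, $P'$ is a boolean combination, within $K^N$, of $\sigma$-compact sets $A_1,\dots,A_p$. For $J\subseteq\{1,\dots,p\}$ put
\[
H_J:=\bigcup\{D_d \ : \ d\in V\text{ and }d\in A_j\text{ for all }j\in J\}.
\]
Each $H_J$ is the projection of a $\sigma$-compact set, and hence is $F_\sigma$. Also $H_\emptyset=\R^m$.

Suppose that $x$ and $x'$ belong to exactly the same sets $H_J$. Take $J$ maximal under inclusion with $x,x'\in H_J$, and let $d,d'\in V$ witness these two memberships. By maximality,
\[
\{j:d\in A_j\}=J=\{j:d'\in A_j\}.
\]
So $d\in P'$ if and only if $d'\in P'$. By \eqref{eq:transfer}, $x\in X$ if and only if $x'\in X$. Hence $X$ is a boolean combination of the finitely many sets $H_J$.
\end{proof}

\end{document}
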